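\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wts}{\widetilde{\Sigma}}
\newcommand{\Hilb}{\operatorname{Hilb}^2X}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title[Syzygies of the first secant variety]{Syzygies of the first secant variety:\\ a counterexample and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Vermeire deduces property $N_{3,p}$ for the secant variety of a smooth $d$-fold $X$ from property $N_{p+2d}$ for $X$ and a vanishing condition. We show that this statement is false, already for a curve of genus $7$. We then give a short proof of its conclusion for adjoint embeddings: if $A$ is very ample, $B$ is nef and $m\geq 2d+p+2$, then the secant variety of $X$ embedded by $\omega_X\otimes A^m\otimes B$ is projectively normal and satisfies $N_{3,p}$.
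\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$; by the Lefschetz principle, any algebraically closed field of characteristic zero would do. Let $X\subset\PP^n$ be a smooth variety of dimension $d\geq1$, embedded by the complete linear system of a line bundle $L$, and let $\Sigma$ be its first secant variety. One expects the ideal of $\Sigma$ to be generated by cubics, with syzygies that stay linear for longer as $L$ becomes more positive.

The main theorem of Vermeire's paper \cite[Theorem 5.6]{V} is the following assertion, whose terms are recalled below.
\begin{quote}
$(*)$\quad \emph{If $X$ satisfies $N^{\Sigma}_{p+2d}$ and $H^i(X,L^k)=0$ for $i,k\geq1$, then $\Sigma$ satisfies $N_{3,p}$.}
\end{quote}
We do not prove $(*)$ at full strength, because it is false. A general curve of genus $7$ and degree $16$ in $\PP^9$ satisfies its hypotheses with $p=1$, yet the ideal of its secant variety needs quartic generators (Theorem~\ref{counter}). The companion statement on projective normality \cite[Theorem 3.1]{V} fails as well.

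In its place we prove that $\Sigma$ is projectively normal and satisfies $N_{3,p}$ whenever
\[
L=\omega_X\otimes A^m\otimes B,\qquad A\text{ very ample},\quad B\text{ nef},\quad m\geq 2d+p+2
\]
(Theorem~\ref{main}). For $d\geq2$ this contains the range $m\geq3d+p$ claimed in \cite{V} as a consequence of $(*)$. Corollary~\ref{list} and Remark~\ref{scope} say which of the other consequences are recovered.

For curves, Ein, Niu and Park \cite{ENP} proved the same conclusion when $\deg L\geq 2g+3+p$. In higher dimension, Ullery \cite{U} showed that $\Sigma$ is normal for $m\geq2d+2$, and Choi, Lacini, Park and Sheridan \cite{CLPS} obtained $N_{3,p}$ for sufficiently positive $L$. Choi and Park \cite{CP} proved projective normality for $m\geq2d+2$ and generation by cubics for $m\geq3d+2$. The closest work is that of Lacini \cite{Lac}, who proves $N_{3,p}$ for $m\geq2(2d+p)(d+1)+d^2$.

Three ideas used here are borrowed. The reduction to a vanishing on $\Hilb$ goes back to \cite{V} and is established in \cite[Remark 6.4]{CLPS}; we include a direct proof. Twisting down by the exceptional divisor of $\operatorname{Bl}_\Delta(X\times X)$, and filtering on that divisor as in Lemma~\ref{peel}, is due to Lacini \cite{Lac}. Section~\ref{regularity} extends the method of Ein and Lazarsfeld \cite{EL} from the ideal of the diagonal to its powers.

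The simplification comes from Lemma~\ref{split}, which expresses the kernel bundle of a pair of points through kernel bundles of single points. The argument of \cite{Lac} passes through fiber powers of the nested Hilbert scheme $X^{[2,3]}$, and relies on the analysis of their singularities in \cite{CLPS}. Lemma~\ref{split} replaces this by an induction on the smooth variety $\operatorname{Bl}_\Delta(X\times X)$. No subscheme of length three occurs in the proof, and nothing about the singularities of $\Sigma$ is needed in advance.

\begin{notterm}\label{maps}
Put $V=H^0(X,L)$, $S=\operatorname{Sym}V$ and $\omega=\omega_X$. A subvariety of $\PP^n$ with homogeneous ideal $I$ satisfies $N_{k,p}$ if $\Tor^S_i(I,\CC)$ is concentrated in degree $k+i$ for $0\leq i<p$. It is projectively normal if $S/I$ is integrally closed, and $N_p$ means $N_{2,p}$ together with projective normality. For a globally generated bundle $G$, we write $M_G$ for the kernel of $H^0(G)\otimes\OO\to G$. We use the following standard objects (see \cite[\S1]{U}).
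\begin{itemize}
\item $Z=\operatorname{Bl}_\Delta(X\times X)$, with exceptional divisor $D$ and projections $\pi_1,\pi_2$ to $X$. We write $F\boxtimes G=\pi_1^*F\otimes\pi_2^*G$.
\item The double cover $\rho:Z\to\Hilb$. Here $\rho_*\OO_Z=\OO\oplus\epsilon$ with $\rho^*\epsilon=\OO_Z(-D)$.
\item The bundles $\E=\rho_*\pi_1^*L$ and $W_L=\rho^*M_{\E}$.
\item The $\PP^1$-bundle $\varphi:\wts=\PP(\E)\to\Hilb$. Its tautological class $H$ maps it onto $\Sigma$, birationally if $L$ is $3$-very ample.
\end{itemize}
On $Z$ there are exact sequences
\begin{gather}
0\to\pi_2^*L(-D)\to\rho^*\E\to\pi_1^*L\to0,\label{seqE}\\
0\to W_L\to\pi_1^*M_L\to\pi_2^*L(-D)\to0.\label{seqW}
\end{gather}
The quotient in \eqref{seqE} embeds $Z$ in $\wts$ as a divisor of degree two on the fibers of $\varphi$, with $\OO_Z(H)=\pi_1^*L$. Thus $\OO_{\wts}(2H-Z)=\varphi^*\Lambda$ for a line bundle $\Lambda$. Since $\epsilon=R^1\varphi_*\OO_{\wts}(-Z)=\Lambda\otimes(\det\E)^{-1}$, we have
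\begin{equation}\label{lambda}
\rho^*\Lambda=(L\boxtimes L)(-2D),\qquad \rho_*\big((L\boxtimes L)(-D)\big)=\det\E\oplus\Lambda .
\end{equation}
\end{notterm}

\begin{notation}
As in \cite{V}, $X$ satisfies $N_p^\Sigma$ if $L$ is $3$-very ample, $X$ satisfies $N_{2,p}$, and $H^i(\wts,\OO(kH-Z))=0$ for all $i,k\geq1$. (There $\wts$ is viewed as the blow-up of $\Sigma$ along $X$, and the divisor $Z$ is called $E$.)
\end{notation}

\section{Condition $N_p^\Sigma$}

This section contains the counterexamples. The later sections do not depend on it.

\begin{prop}\label{curves}
Let $p\in\{2,3\}$, let $X$ be a general curve of genus $g=p+4$, and let $L$ be a general line bundle of degree $3p+7$. Then $H^1(X,L^k)=0$ for $k\geq1$, and $X\subset\PP^{2p+3}$ is projectively normal and satisfies $N_p^\Sigma$.
\end{prop}

\begin{proof}
We have $\deg L=2g+p-1$, so the powers of $L$ are non-special. If $L$ were not $(p+1)$-very ample, Serre duality would give $L=\omega(\xi-x)$ for a point $x$ and an effective divisor $\xi$ of degree $p+2$. Such bundles depend on at most $p+3<g$ parameters, so $L$ is $(p+1)$-very ample. Farkas and Kemeny \cite[Theorem 1.3]{FK} proved that on a general curve, a general line bundle of degree at least $2g+p+1-\operatorname{Cliff}(X)$ satisfies $N_p$ if it is $(p+1)$-very ample. As $\operatorname{Cliff}(X)\geq2$, our curve satisfies $N_p$.

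For the vanishing condition, note that $Z=X\times X$ and that $D$ is the diagonal. Put $P_{a,b}=(L^a\boxtimes L^b)(-2bD)$, so that $\OO_Z(kH-bZ)=P_{k-b,b}$ by \eqref{lambda}. Filter $\OO(kH-Z)$ by order of vanishing along $Z$. The pieces are
\begin{equation}\label{pieces}
P_{k-b,b}\quad(1\leq b<k/2)\qquad\text{and}\qquad\OO_{\wts}(kH-\lceil k/2\rceil Z).
\end{equation}
For $k$ odd, the last piece has degree $-1$ on the fibers of $\varphi$, and so has no cohomology. For $k=2b$ it is $\varphi^*\Lambda^b$, and $\Lambda^b$ is a summand of $\rho_*P_{b,b}$. It therefore suffices to show that the following bundles have no higher cohomology.

\emph{The bundle $\Lambda$.} By \eqref{lambda}, $H^i(\Lambda)$ is a summand of $H^i(X,M_L\otimes L)$. This vanishes for $i\geq1$ because $L$ is non-special and normally generated.

\emph{The bundles $P_{a,1}$ with $a\geq2$.} We have $R\pi_{1*}P_{a,1}=N^*_{X/\PP^n}\otimes L^{a+1}$. As $X$ is cut out by quadrics, this is a quotient of a sum of copies of $L^{a-1}$, so its $H^1$ vanishes.

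\emph{The bundles $P_{a,b}$ with $a\geq b\geq2$.} Since $p+2\geq g/2+1$, the general curve $X$ is a simply branched cover of $\PP^1$ of degree $p+2$ \cite[Chapter XXI]{ACG}. Write $X\times_{\PP^1}X=D+\Gamma$. The monodromy is the full symmetric group, so $\Gamma$ is irreducible. If $f_i$ is a fiber of $\pi_i$, then $\Gamma\equiv(p+2)(f_1+f_2)-D$ and $\Gamma^2=2(p+1)^2-2g>0$. Hence $\Gamma$ is nef and big, and so is
\[
P_{a,b}-K_Z\equiv 2b\,\Gamma+(b-2)(p+3)(f_1+f_2)+(a-b)(3p+7)f_1 .
\]
Kawamata--Viehweg vanishing finishes the proof.
\end{proof}

\begin{thm}\label{counter}
Let $X$ be a general curve and $L$ a general line bundle on it.
\begin{enumerate}
\item If $g=6$ and $\deg L=13$, then $X\subset\PP^7$ satisfies $N_2^\Sigma$, but $\Sigma$ is not projectively normal.
\item If $g=7$ and $\deg L=16$, then $X\subset\PP^9$ satisfies $N_3^\Sigma$, but $I_\Sigma$ has at least $14$ minimal generators of degree four. In particular, $(*)$ is false for $d=p=1$.
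\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{curves} gives the conditions $N_p^\Sigma$. With \eqref{pieces}, it also gives
\[
h^0(\wts,3H)=\chi(L^3)+\chi(P_{2,1}),\qquad h^0(\wts,4H)=\chi(L^4)+\chi(P_{3,1})+\chi(\Lambda^2).
\]
The local sections of $\Lambda^2$ are the symmetric sections of $L^2\boxtimes L^2$ vanishing to order at least four along $D$, and a symmetric section always vanishes to even order. Expanding along $D$, we find
\begin{align*}
\chi(P_{a,1})&=\chi(L^a)\chi(L)-\chi(L^{a+1})-\chi(L^{a+1}\otimes\omega),\\
\chi(\Lambda^2)&=\binom{\chi(L^2)+1}{2}-\chi(L^4)-\chi(L^4\otimes\omega^2).
\end{align*}

In case (1), $h^0(\wts,3H)=34+90=124$. If $\Sigma$ were projectively normal, this could not exceed $\dim S_3=120$.

In case (2), $h^0(\wts,4H)=58+292+211=561$, so
\[
\dim(I_\Sigma)_4\geq715-561=154 .
\]
We claim that $\dim(I_\Sigma)_3\leq14$. The cubics then generate a space of quartics of dimension at most $140$, and (2) follows.

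A cubic containing $\Sigma$ is singular along $X$: its trilinear form $\tau$ satisfies $\tau(x,x,y)=0$ for all $x,y\in X$, and $X$ spans $\PP^9$. We bound the space of cubics singular along $X$ by degeneration.

Let $X_0$ be the union of the rational normal curve $\nu(x)=(1,x,\dots,x^9)$ with seven general chords $\overline{\nu(a_i)\nu(b_i)}$. It is a nodal curve of degree $16$ and arithmetic genus $7$. The kernel of the restriction of $\OO_{X_0}(1)$ to the rational normal curve is a sum of seven copies of $\OO_{\PP^1}(-1)$, so $h^0(\OO_{X_0}(1))=10$ and $h^1(\OO_{X_0}(1))=0$. After an \'etale base change, this line bundle and its sections therefore extend over a smoothing of $X_0$. Thus $X_0$ is a flat limit of smooth linearly normal curves of genus $7$ and degree $16$. These form an irreducible family, so by semicontinuity it is enough to bound the cubics singular along $X_0$.

Identify a cubic with $F(x,y,z)=\tau(\nu(x),\nu(y),\nu(z))$, a symmetric polynomial of degree at most $9$ in each variable. The cubic is singular along the rational normal curve exactly when $F(x,x,z)\equiv0$. By symmetry, this means
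\[
F=(x-y)^2(x-z)^2(y-z)^2\,G
\]
with $G$ symmetric of degree at most $5$ in each variable. It is then singular along the chords exactly when $G(a_i,b_i,z)\equiv0$ for $1\leq i\leq7$.

The dimension of the solution space of this linear system cannot drop if we specialize to $b_i=a_i$, keeping the $a_i$ distinct. View $G$ as a cubic on $\PP^5$. The system now says that $G$ is singular at seven points of a rational normal quintic. These form a projective frame, so we may take them to be the six coordinate points and $(1,\dots,1)$. The cubics singular at the coordinate points are spanned by the $20$ squarefree monomials. The last point imposes six independent conditions on them, because $\lambda_i+\lambda_j+\lambda_k=0$ for all distinct $i,j,k$ forces $\lambda=0$. This leaves dimension $14$, as claimed.
\end{proof}

\begin{remark}
The proofs of \cite[Theorems 3.1 and 5.6]{V} treat $\wedge^{a-1}M_\E\otimes\Lambda$ as a direct summand of $\rho_*\pi_1^*(\wedge^aM_L\otimes L)$. For a curve and $a=1$, this would give a nonzero map $\rho^*\Lambda\to\pi_1^*(M_L\otimes L)$. No such map exists, since on each fiber of $\pi_1$ the source has positive degree and the target is trivial.

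This is separate from the known gap concerning the normality of $\Sigma$, described in the introduction of \cite{U}. In both examples $L(-2x)$ is normally generated for all $x$ by \cite[Theorem 1]{GL}, so $\Sigma$ is normal by \cite[Theorem D]{U}.
\end{remark}

\section{Regularity of Kernel Bundles}\label{regularity}

From now on $X$ has any dimension $d$. Fix a very ample line bundle $A$, and write $F(k)=F\otimes A^k$ for $F$ on $X$. Let $U=H^0(X,A)$, and let $N^*$ be the conormal bundle of $X$ in $\PP(U)$.

\begin{notation}
We work in bounded derived categories of coherent sheaves, with derived tensor products and pullbacks. An object is \textbf{built from} a collection if it is obtained from that collection by finitely many extensions, shifts $F\mapsto F[1]$, and passages to direct summands. We use three formal facts.
\begin{itemize}
\item The cone of a map $F\to G$ is built from $F$ and $G$. A complex is built from its terms $F^{-i}[i]$, and also from its cohomology sheaves $\mathcal H^{-i}[i]$.
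\item Exact functors preserve the relation ``built from''.
\item If $H^{>0}$ vanishes on a collection, then it vanishes on everything built from it.
\end{itemize}
Call an object on $X$ \textbf{positive} if it is built from finite tensor products of
\[
\text{nef line bundles},\qquad\OO_X(-1)[1],\qquad\wedge^iN^*\otimes\omega(d+1)[i]\quad(i\geq0).
\]
Positive objects lie in degrees $\leq0$, and they are closed under tensor products. In particular, symmetric and exterior powers of a positive vector bundle are positive.
\end{notation}

For example, $(\wedge^aM_A)(1)$ is positive for every $a$, by the Koszul resolution
\[
\cdots\to\wedge^{a+2}U\otimes\OO_X(-1)\to\wedge^{a+1}U\otimes\OO_X\to(\wedge^aM_A)(1)\to0 .
\]

\begin{lemma}\label{griffiths}
If $T$ is positive, then $H^{>0}(X,\omega(d)\otimes T)=0$.
\end{lemma}

\begin{proof}
The bundle $P$ of first-order jets of $A$ is the cokernel of $N^*(1)\to U\otimes\OO_X$, and $\det P=\omega(d+1)$. We may assume that $T$ is one of the generating tensor products. Then $T=B\otimes F(-\sigma)[\sigma]$, where $B$ is a nef line bundle,
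\[
F=\bigotimes_{\nu=1}^l\Big(\wedge^{i_\nu}\big(N^*(1)\big)\otimes\det P\Big),\qquad \sigma\geq\sum_\nu i_\nu .
\]
We must show that $H^k(X,\omega\otimes B(d-\sigma)\otimes F)=0$ for $k>\sigma$. This is clear if $\sigma\geq d$, so assume $\sigma<d$. Then $B(d-\sigma)$ is ample.

Tensoring together the exact sequences
\[
0\to\wedge^i\big(N^*(1)\big)\to\wedge^iU\otimes\OO_X\to\wedge^{i-1}U\otimes P\to\cdots\to S^iP\to0
\]
gives a right resolution of $F$ in degrees at most $\sigma$. Its terms are sums of summands of bundles $S^tG\otimes\det G$, where $G=P^{\oplus l}$. Griffiths' vanishing theorem \cite[\S7.3.A]{Laz} says that for $G$ globally generated, the product of $\omega\otimes S^tG\otimes\det G$ with an ample line bundle has no higher cohomology. (For $l=0$ this is Kodaira vanishing.) The lemma follows.
\end{proof}

For an object $F$ on $X$ and $s\geq0$, put
\[
K_s(F)=R\pi_{1*}\big(\pi_2^*F(-sD)\big)=Rp_{1*}\big(\I_\Delta^s\otimes p_2^*F\big),
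\]
where $p_1,p_2$ are the projections of $X\times X$.

\begin{prop}\label{jets}
If $F=\omega(d+s)\otimes T$ with $T$ positive, then $K_s(F)(s)$ is positive.
\end{prop}

\begin{proof}
For $s=0$ this follows from Lemma~\ref{griffiths}, so let $s\geq1$. We build $\I_\Delta^s$ from objects which the functor $\Phi=Rp_{1*}(\,\cdot\,\otimes p_2^*F)(s)$ takes to positive ones.

Let $\iota:X\times X\to X\times\PP(U)$ be the inclusion, and let $\I$ be the ideal of $\Delta$ in $X\times\PP(U)$. Put $\T^u_i=\mathcal{T}or_i(\OO/\I^u,\OO_{X\times X})$, computed on $X\times\PP(U)$. The cone of the natural map $L\iota^*\I^s\to\I_\Delta^s$ has cohomology $\T_i^s$ in degree $-i$ for $i\geq1$, and no other cohomology. So $\I_\Delta^s$ is built from $L\iota^*\I^s$ and the objects $\T^s_i[i]$ with $i\geq1$.

The ideal $\I$ is the image of the evaluation map $M_A\boxtimes\OO_{\PP(U)}(-1)\to\OO$, which is given along $\Delta$ by a regular sequence. By Buchsbaum and Eisenbud \cite{BE}, the $s$-th power of such an ideal has a finite resolution whose $t$-th term, $t\geq0$, is the hook Schur functor $S_{(s,1^t)}$ of the source bundle. Hence $\Phi(L\iota^*\I^s)$ is built from the objects
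\[
(S_{(s,1^t)}M_A)(s)\otimes R\Gamma\big(X,\omega(d)\otimes T(-t)[t]\big).
\]
The first factor is a summand of $(\wedge^{t+1}M_A)(1)\otimes S^{s-1}(M_A(1))$. The second is a complex of vector spaces in degrees $\leq0$, by Lemma~\ref{griffiths}. So these objects are positive.

Next, the natural maps $\T_i^{u+1}\to\T_i^u$ vanish for $i\geq1$. To see this, choose formal coordinates $(x,y)$ in which $\I=(y)$ and $X\times X$ is defined by $y_1,\dots,y_c$. Then $\T_i^u$ is the $i$-th Koszul homology of $y_1,\dots,y_c$ on $\CC[[x]][y]/(y)^u$. Grade this Koszul complex by degree in $y$, giving the exterior generators degree one. Each strand is a truncation of a strand of the Koszul complex on $\CC[[x]][y]$, which has no higher homology. So $\T_i^u$ is concentrated in degree $u-1+i$ for $i\geq1$, and the maps vanish because they preserve degree.

Since $\I^u/\I^{u+1}=\Delta_*S^u(M_A(-1))$, the long exact sequence of $\mathcal{T}or$ now breaks up into
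\[
0\to\T^u_{i+1}\to\Delta_*\big(S^u(M_A(-1))\otimes\wedge^iN^*\big)\to\T_i^{u+1}\to0\qquad(i\geq1).
\]
By induction, starting from $\T^0_i=0$, the objects $\T_i^s[i]$ with $i\geq1$ are built from the objects $\Delta_*(S^u(M_A(-1))\otimes\wedge^lN^*)[l]$ with $u<s$. The functor $\Phi$ takes these to
\[
S^u(M_A(1))\otimes\big(\wedge^lN^*\otimes\omega(d+1)[l]\big)\otimes T(2s-2u-1),
\]
which is positive.
\end{proof}

For the rest of the paper, $L=\omega(m)\otimes B$ with $B$ nef and $m\geq d+2$, and $L'=L(-1)$. By Kodaira vanishing, $L'$ is $0$-regular with respect to $A$. Hence $L'$ is globally generated, $L$ is very ample, and neither has higher cohomology. Let $C$ be the kernel of the natural surjection $M_L\to\Omega_X\otimes L$.

\begin{cor}\label{bundles}
The following vector bundles are positive:
\[
M_L(1),\quad M_{L'}(1),\quad C(2),\quad \Omega_X\otimes L(2),\quad S^s\Omega_X\otimes\omega(d+2s+2)\ \ (s\geq0).
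\]
\end{cor}

\begin{proof}
We have $M_L=K_1(L)$, $M_{L'}=K_1(L')$ and $C=K_2(L)$, so Proposition~\ref{jets} gives the first three. The cone of $K_{s+1}(F)\to K_s(F)$ is $S^s\Omega_X\otimes F$. Twist by $A^{s+1}$, and take $F=L$, $s=1$ for the fourth bundle and $F=\omega(d+s+1)$ for the fifth.
\end{proof}

\section{Vanishing on the Blow-up}

Write $W=W_L$. We say that an object $Q$ on $Z$ has \textbf{level} $e\in\mathbb Z$ if
\[
Q=\big(\omega(e)\otimes T_1\big)\boxtimes\big(\omega(e)\otimes T_2\big)\qquad\text{with }T_1,T_2\text{ positive}.
\]
The first lemma lets us change the twist by $D$. Its filtration is that of \cite[\S4]{Lac}.

\begin{lemma}\label{peel}
Let $Q$ have level $e$, and let $j\geq0$ and $k\geq1$. The map
\[
H^k\big(Z,\wedge^jW\otimes Q(-(s+1)D)\big)\to H^k\big(Z,\wedge^jW\otimes Q(-sD)\big)
\]
is surjective in each of the following cases:
\begin{enumerate}
\item $s\geq0$ and $e\geq d+j+s+1$;
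\item $s<0$ and $k>d-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that $H^k$ of the restriction of $\wedge^jW\otimes Q(-sD)$ to $D$ vanishes. Let $q:D=\PP(\Omega_X)\to X$ be the projection. Its tautological quotient is $q^*\Omega_X\to\OO_D(-D)$; call the kernel $\mathcal S$. Restricting \eqref{seqW} to $D$ gives
\[
0\to q^*C\to W|_D\to\mathcal S\otimes q^*L\to0 .
\]
So the direct image on $X$ of our restriction is built from the objects
\begin{equation}\label{onD}
\wedge^{j-a}C\otimes L^a\otimes Rq_*\big((\wedge^a\mathcal S)(-sD)\big)\otimes\omega^2(2e)\otimes T_1\otimes T_2,\qquad0\leq a\leq j.
\end{equation}
On the fibers of $q$, the bundle $(\wedge^a\mathcal S)(-sD)$ is $\Omega^a_{\PP^{d-1}}(a+s)$. By Bott's formula, its direct image lies in degrees at most $\max(0,-s)$. The same is then true of \eqref{onD}, which proves (2).

For $s\geq0$, that direct image is the kernel of the Koszul differential on $\wedge^a\Omega_X\otimes S^s\Omega_X$, which is a direct summand. So \eqref{onD} is a summand of the tensor product of $\omega(d)$ with
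\begin{multline*}
\wedge^{j-a}\big(C(2)\big)\otimes\wedge^a\big(\Omega_X\otimes L(2)\big)\otimes\big(S^s\Omega_X\otimes\omega(d+2s+2)\big)\\
\otimes A^{2(e-d-j-s-1)}\otimes T_1\otimes T_2 .
\end{multline*}
In case (1) this object is positive by Corollary~\ref{bundles}, and Lemma~\ref{griffiths} applies.
\end{proof}

\begin{lemma}\label{split}
For $t\geq1$, put $R_t=\wedge^{t+1}M_A\boxtimes L'(-t)[t-1]$. Then $W$ is built from
\[
\pi_1^*M_L,\qquad M_A\boxtimes M_{L'},\qquad R_t(tD)\quad(t\geq1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal V=H^0(X,L')\otimes\pi_1^*M_A$. Multiplication of sections gives a map $\mathcal V\to\pi_1^*M_L$. Its composite with $\pi_1^*M_L\to\pi_2^*L(-D)$ is also the composite of the two surjections
\[
\mathcal V\to M_A\boxtimes L'\to\pi_2^*L(-D).
\]
Their kernels are $M_A\boxtimes M_{L'}$ and $W_A\otimes\pi_2^*L'$, the latter by \eqref{seqW} applied to $A$. So the kernel $\mathcal K$ of the composite is an extension of these two bundles. Because the composite is surjective, we have an exact sequence
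\[
0\to\mathcal K\to W\oplus\mathcal V\to\pi_1^*M_L\to0 .
\]
Finally, the Koszul complex of the surjection $\pi_1^*M_A\to\pi_2^*A(-D)$ is exact. It resolves $W_A$, with the term $(\wedge^{t+1}M_A\boxtimes A^{-t})(tD)$ in homological degree $t-1$. Thus $W_A\otimes\pi_2^*L'$ is built from the $R_t(tD)$.
\end{proof}

As in the proof of Skoda's theorem \cite[\S9.6]{Laz}, the twists $tD$ do no harm once enough copies of $D$ have been subtracted. Here $d+1$ copies suffice, independently of the exterior power.

\begin{prop}\label{vanishing}
Let $j,s\geq0$, and let $Q$ have level $e\geq d+j+\max(s,d+1)$. Then
\[
H^{>0}\big(Z,\wedge^jW\otimes Q(-sD)\big)=0 .
\]
\end{prop}

\begin{proof}
We use induction on $j$. By Lemma~\ref{peel}(1), we may assume that $s\geq d+1$. For $j=0$ we have
\[
R\pi_{1*}\big(Q(-sD)\big)=\omega(d)\otimes T_1(e-d-s)\otimes K_s\big(\omega(e)\otimes T_2\big)(s),
\]
so Proposition~\ref{jets} and Lemma~\ref{griffiths} apply.

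For $j\geq1$, the bundle $\wedge^jW$ is a summand of $\wedge^{j-1}W\otimes W$, and we apply Lemma~\ref{split} to the last factor. By Corollary~\ref{bundles} and the positivity of $(\wedge^aM_A)(1)$ and $L'$, the product of $Q$ with any of $\pi_1^*M_L$, $M_A\boxtimes M_{L'}$ and $R_t$ has level $e-1$. The induction hypothesis therefore disposes of the first two, and of $R_t(tD)$ for $t\leq s$.

Let $t>s$ and $k\geq1$. The object $Q'=Q\otimes R_t[1-t]$ has level $e-t$, and we need
\[
H^{k+t-1}\big(Z,\wedge^{j-1}W\otimes Q'(uD)\big)=0
\]
for $u=t-s$. For $u=0$ this is the induction hypothesis for $Q\otimes R_t$. For $1\leq u\leq t-s$ we have $k+t-1\geq s+u>d+u$, so Lemma~\ref{peel}(2) carries the vanishing from $u-1$ to $u$.
\end{proof}

\begin{cor}\label{onhilb}
Let $p\geq0$ and $m\geq2d+p+2$. Then $H^k(\Hilb,\wedge^jM_\E\otimes\Lambda)=0$ for $k\geq1$ and $0\leq j\leq p+k$.
\end{cor}

\begin{proof}
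We show, by induction on $j$, that
\[
H^k\big(Z,\wedge^jW\otimes(L^a\boxtimes L^b)(-sD)\big)=0
\]
for $k\geq1$, $j\leq p+k$, $a,b\geq1$ and $0\leq s\leq\min(2a,2b,a+b-1)$. By \eqref{lambda}, the case $a=b=s=1$ gives the corollary. Since $W$ and $D$ are invariant under the involution of $Z$, we may assume $a\geq b$.

Suppose $j\leq p+1$. The bundle $L(-2)$ is nef, because $m-2\geq d+1$. So $L^a\boxtimes L^b$ has level
\[
m+2(b-1)\geq 2d+p+2b\geq d+j+\max(s,d+1),
\]
and Proposition~\ref{vanishing} applies.

Suppose $j>p+1$, so that $k\geq2$. Regard $\wedge^jW$ as a summand of $\wedge^{j-1}W\otimes W$, and use $0\to W\to V\otimes\OO_Z\to\rho^*\E\to0$ together with \eqref{seqE}. This reduces the case $(k,a,b,s)$ for $j$ to the cases
\[
(k,a,b,s),\qquad(k-1,a+1,b,s),\qquad(k-1,a,b+1,s+1)
\]
for $j-1$. All three satisfy the required inequalities.
\end{proof}

\section{Projective Normality and Syzygies}

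\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $d\geq1$, let $A$ be a very ample and $B$ a nef line bundle, and let $p\geq0$. Embed $X$ by $L=\omega_X\otimes A^m\otimes B$ with $m\geq2d+p+2$. Then $\Sigma$ is projectively normal and satisfies $N_{3,p}$.
\end{thm}

\begin{proof}
Consider the ring $R=\bigoplus_kH^0(\wts,kH)$ and its ideal
\[
J=\bigoplus_kH^0(\wts,kH-Z)=\bigoplus_{k\geq2}H^0(\Hilb,S^{k-2}\E\otimes\Lambda).
\]
Apply the Kempf--Weyman theorem \cite[Theorem 5.1.2]{W} to the sequence $0\to M_\E\to V\otimes\OO\to\E\to0$ and the bundle $\Lambda$. It gives a complex of graded free $S$-modules
\[
F_i=\bigoplus_{k\geq0}H^k(\Hilb,\wedge^{i+k}M_\E\otimes\Lambda)\otimes S(-i-k-2)\qquad(i\in\mathbb Z)
\]
with $H_0(F_\bullet)=J$ and $H_i(F_\bullet)=0$ for $i>0$. By Corollary~\ref{onhilb}, only $k=0$ contributes when $i\leq p$. Hence $F_\bullet$ is a free resolution of $J$, and $\Tor_i^S(J,\CC)$ is concentrated in degree $i+2$ for $0\leq i\leq p$.

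By Ein and Lazarsfeld \cite[Theorem 1]{EL}, $X$ satisfies $N_p$, since $m\geq d+1+p$. In particular,
\[
R/J\subset\bigoplus_kH^0(Z,\pi_1^*L^k)=S/I_X .
\]
Therefore $S\to R/J$ is surjective with kernel $I_X$. The kernel of $S\to R$ is $I_\Sigma$, so $I_X/I_\Sigma\subset J$.

We check that this inclusion is an equality in degree two. A bilinear form vanishing on all pairs of points of $X$ is zero. It follows that $(I_\Sigma)_2=0$ and that $\wedge^2V\to H^0(\det\E)$ is injective. On the other hand, \eqref{lambda} gives
\[
H^0(\det\E)\oplus J_2\cong\ker\big(V\otimes V\to H^0(X,L^2)\big)=\wedge^2V\oplus(I_X)_2 .
\]
Thus $\dim J_2\leq\dim(I_X)_2$, as required.

As $J$ is generated in degree two, we conclude that $I_X/I_\Sigma=J$, and hence $S/I_\Sigma=R$. This is the section ring of a line bundle on a smooth variety, so it is integrally closed. That is, $\Sigma$ is projectively normal.

Finally, let $0\leq i<p$. In the exact sequence
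\[
\Tor^S_{i+1}(J,\CC)\to\Tor^S_i(I_\Sigma,\CC)\to\Tor^S_i(I_X,\CC),
\]
the outer terms vanish in degrees greater than $i+3$. The middle term vanishes in degrees less than $i+3$, because $I_\Sigma$ contains no quadric. This is $N_{3,p}$.
\end{proof}

\begin{cor}\label{list}
In each of the following cases, $\Sigma$ is projectively normal and satisfies $N_{3,p}$.
\begin{enumerate}
\item $L$ is a sufficiently high power of an ample line bundle.
\item $X\neq\PP^1$ and $L=\omega_X\otimes A^m$, with $A$ very ample and $m\geq3d+p$.
\item $\omega_X^{-1}$ is very ample and $L=\omega_X^{-r}$ with $r\geq2d+p+1$.
\item $X=G/P$ is a rational homogeneous variety, and $L$ is a product of at least $2d+p$ ample line bundles. This includes the Segre--Veronese embeddings with all degrees at least $2d+p$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3) are immediate from Theorem~\ref{main}, and so is (2) when $d\geq2$. For a curve of positive genus we have $\deg A\geq3$, so $\deg L\geq2g+3+p$, and this case of (2) is covered by \cite[Theorem 1.2]{ENP}.

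For (4), let $A$ be the very ample line bundle of degree one on every Schubert curve. Every ample line bundle is the product of $A$ with a nef one. Moreover $\omega_X^{-1}\otimes A^{-2}$ is nef, since rational curves on $X$ are free. So $L=\omega_X\otimes A^{2d+p+2}\otimes B$ with $B$ nef.
\end{proof}

\begin{remark}\label{scope}
In \cite[Corollary 5.7]{V}, assertion $(*)$ is applied to the eight families of \cite[Corollary 2.8]{V}. Corollary~\ref{list} proves the resulting claims for families (2), (3), (7) and (8), and for family (4) when $\omega_X^{-1}$ is very ample. The claim for family (1), non-special curves, is false by Theorem~\ref{counter}. We neither prove nor disprove the bounds claimed there for abelian varieties, toric varieties and the remaining Fano varieties.
\end{remark}

\begin{ex}
For the Veronese variety $v_k(\PP^d)$ we have $m=k+d+1$. So for $k\geq d+1$, its secant variety is projectively normal and satisfies $N_{3,k-d-1}$.
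\end{ex}

\end{document}
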